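\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Subword Complexity in Higher Dimensions:\\ Asymptotics and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic behavior of the number $\rho_\x(n)$ of distinct
cubical patterns of side $n$ in a $d$-dimensional $k$-automatic array $\x$.
It has order $n^r$ for a computable integer $r$, and if $\x$ is aperiodic or
recurrent, then $\rho_\x(n)/n^r$ approaches a continuous periodic function of
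$\log n$. We also extend Cassaigne's theorem on first differences to recurrent
repulsive arrays of any dimension. In dimension one, the supremum and upper
limit of $\rho_\x(n)/n$ are known to be computable rational numbers. We show
that this fails in dimension two, even for primitive substitutions: the
corresponding constants can be transcendental, and it is undecidable whether
$\rho_\x(n)\le cn^2$ for all $n$.
\end{abstract}

\section{Introduction}

Throughout, $k\ge2$ and $d\ge1$ are integers, and lengths and distances are
measured in the maximum norm. An {\it array\/} is a map $\x$ from $\N^d$, or
occasionally $\Z^d$, to a finite alphabet. The {\it window\/} of size $n$ at
$p$ is $W_n(p)=p+\{0,\ldots,n-1\}^d$. The {\it pattern\/} of size $n$ at $p$ is
the map $z\mapsto\x[p+z]$ on $W_n(0)$. The {\it subword complexity\/}
$\rho(n)=\rho_\x(n)$ is the number of distinct patterns of size $n$.

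An array is {\it aperiodic\/} if its shifts $\x[p+\cdot\,]$, $p\in\N^d$, are
pairwise distinct. It is {\it recurrent\/} if each of its patterns occurs at
positions whose coordinates are all arbitrarily large, and {\it uniformly
recurrent\/} if each of its patterns occurs inside every large enough window.
It is {\it $k$-automatic\/} if a finite automaton, reading the base-$k$ digits
of the coordinates of $p$ in parallel, outputs $\x[p]$; see
\cite[Chap.~14]{AS}.

Call a relation {\it definable\/} if it is given by a first-order formula
using addition, comparison, and indexing into $k$-automatic arrays. Such a
relation is accepted by an automaton that can be computed from the formula,
and so sentences of this kind are decidable \cite{BHMV,CRS}. We use the
following form of a lemma of Carpi and Maggi \cite[Prop.~2.5]{CM}.

\begin{lemma}\label{pump}
For each definable relation $R(v,p)$ between tuples of natural numbers there
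is a computable constant $C$ with the following property. If for some $v$ only
finitely many $p$ satisfy $R(v,p)$, then all of them have $|p|\le C(1+|v|)$.
\end{lemma}

\begin{proof}
Suppose the representation of $p$ is longer than that of $v$ by more than the
number of states. Then the automaton repeats a state after the first nonzero
digit of $p$, while still reading leading zeros of $v$. Pumping gives
infinitely many $p$.
\end{proof}

The case $d=1$ is well understood. Cobham \cite{Cobham} proved that
$\rho(n)=O(n)$ for automatic sequences. Cassaigne \cite{Cassaigne} proved that
$\rho(n)=O(n)$ implies $\rho(n+1)-\rho(n)=O(1)$. Go\v{c}, Schaeffer, and
Shallit \cite{GSS} deduced that the first occurrences of the factors of each
length form a bounded number of intervals, and hence that the graph of $\rho$
is accepted by an automaton. Combined with \cite{SS}, this shows that
$\sup\rho(n)/n$ and $\limsup\rho(n)/n$ are computable rational numbers.
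Goldstein \cite{Goldstein} had computed the latter for certain group
substitutions.

For $d\ge2$ the earlier results known to us are of two kinds.
\begin{itemize}
\item There are bounds up to constant factors. The bound $\rho(n)=O(n^d)$ is
standard \cite{AS,Robinson}. A matching lower bound holds for aperiodic
linearly repetitive structures \cite{Lenz}. Moutot and Petit-Jean \cite{MP}
improved the constant for a class of primitive planar substitutions, as a step
toward classifying planar substitutions by complexity.
\item There are exact formulas for individual examples, such as the Robinson
tiling \cite{Galanov} and the paperfolding and squiral tilings
\cite{Nilsson1,Nilsson2}. Nilsson \cite[\S7]{Nilsson1} asks which types of
complexity function can appear.
\end{itemize}

In this paper we treat all automatic arrays. We find their possible orders of
growth (Theorem~\ref{growth}), bound the first differences of $\rho$
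(Theorems~\ref{diff} and~\ref{cass}), and obtain an asymptotic formula in the
aperiodic and recurrent cases (Theorem~\ref{asym}). The formula lets us
approximate the supremum and upper limit of $\rho(n)/n^r$ to any precision.

Our main result is that approximation is all one can have. Already for
primitive substitutions in the plane, these constants cannot be compared
algorithmically with an integer (Theorem~\ref{undec}), and they can be
transcendental (Theorem~\ref{trans}). The reason is that two opposite corners
of a square window can probe two fractal staircases at once. The number of
patterns then records the distribution of the distances between the
staircases, and this distribution can count the paths in an arbitrary finite
automaton.

\section{Order of growth}

Order $\N^d$ first by the sum of the coordinates and then lexicographically.
This order $\prec$ is definable and translation invariant, and every point has
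finitely many predecessors. Following \cite{CRS,GSS}, let $E(n)$ be the set of
$p$ such that the pattern of size $n$ at $p$ occurs at no $q\prec p$. Then
$\rho(n)=|E(n)|$ and $E(n)\subseteq E(n+1)$. We put $E=\bigcup_n E(n)$.

For $I\subseteq\{1,\ldots,d\}$, let $\N^I$ be the set of points of $\N^d$ whose
coordinates outside $I$ vanish. The counting step in the next proof is the one
used for sumsets by Nathanson and Ruzsa \cite{NR}.

\begin{theorem}\label{growth}
Let $\x$ be a $k$-automatic array, and let $r=\max\{|I|:\N^I\subseteq E\}$.
Then $\rho(n)=\Theta(n^r)$. The integer $r$ and the implied constants are
computable, and $r=d$ if and only if $\x$ is aperiodic.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{pump} to the relations ``$p\in E(n)$'' and ``$n$ is least with
$p\in E(n)$''. We get a constant $C$ such that, for $n\ge1$,
\[
E\cap[0,n/C-1]^d\ \subseteq\ E(n)\ \subseteq\ E\cap[0,Cn]^d .
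\]
So it suffices to show that $|E\cap[0,n]^d|=\Theta(n^r)$.

Since $p$ has finitely many predecessors, $p\notin E$ if and only if
$\x[p+\cdot\,]=\x[q+\cdot\,]$ for some $q\prec p$. This property passes from
$p$ to $p+z$ for every $z\in\N^d$. Hence $E$ is closed downward in the
coordinatewise order. By Dickson's lemma its complement has finitely many
minimal elements. So for some $B$, membership of $p$ in $E$ depends only on the
numbers $\min(p_i,B)$, and we can find such a $B$ with the decision procedure.

Thus $E$ is a computable finite union of translates of sets $\N^I$. Each of
these $\N^I$ lies in $E$, by downward closure. The estimate follows. Finally,
$r=d$ means that $E=\N^d$, which is aperiodicity.
\end{proof}

From now on, $r$ denotes this integer.

\section{First differences}

Our first bound holds for all aperiodic or recurrent automatic arrays. Its
proof adapts a charging argument from string processing \cite{KMP,KK}.

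\begin{theorem}\label{diff}
If $\x$ is $k$-automatic, and either aperiodic or recurrent, then
$\rho(n+1)-\rho(n)=O(n^{r-1}\log n)$, with a computable constant.
\end{theorem}

\begin{proof}
We enlarge the sides of the window one at a time. By symmetry, it is enough to
increase the first side from $n$ to $n+1$, with each other side fixed at $n$ or
$n+1$. Regard such a pattern as a word whose letters are slices of thickness
one. The increase in the number of patterns is
\[
\Delta=\sum_{|w|=n}(\deg w-1),
\]
where $\deg w$ is the number of letters $a$ such that $wa$ occurs in $\x$.

Let $\mathcal W$ consist of the words of length $2n+1$ that occur in $\x$. If
$\x$ is not recurrent, add the words $\#^jy$ of length $2n+1$, where $\#$ is a
new letter, $1\le j\le n$, and $y$ occurs at a position with $p_1=0$. By
Lemma~\ref{pump}, applied to first occurrences among positions with $p_1=0$,
there are $O(n^{d-1})$ such $y$ for each $j$. As $r=d$ in that case, we always
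have $|\mathcal W|=O(n^r)$.

Index the letters of $W\in\mathcal W$ from $-n$ to $n$. Let $m(u)$ count the
$W\in\mathcal W$ with $W[0..|u|-1]=u$. Call $\ell\in\{0,\ldots,n\}$
{\it light\/} for $W$ if $m(W[0..\ell])\le m(W[0..\ell-1])/2$. Each $W$ has at
most $\log_2|\mathcal W|$ light indices.

Fix $\ell$. For each word $wa$ of length $n+1$ occurring in $\x$, choose
$W\in\mathcal W$ with $W[\ell-n..\ell]=wa$. These $W$ are distinct. If $u$ is
the suffix of $w$ of length $\ell$, then at most one $a$ satisfies
$m(ua)>m(u)/2$. So $\ell$ is light for at least $\Delta$ members of
$\mathcal W$. Summing over $\ell$ gives
$(n+1)\Delta\le|\mathcal W|\log_2|\mathcal W|$.
\end{proof}

Call $\x$ {\it repulsive\/} if there is a $C\ge1$ such that $n\le C|p-q|$
whenever the same pattern of size $n$ occurs at distinct positions $p$ and $q$.
For repulsive arrays we can remove the logarithm, control second differences,
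and do without automaticity. We need a discrete form of Kneser's theorem on
parallel volumes \cite{Kneser}.

\begin{lemma}\label{kneser}
Let $G\subset\Z^d$ be finite, and let $a(n)$ be the number of windows of size
$n$ contained in $G$. For $N\ge2$, both
\[
\max_{N\le n\le2N}|a(n+1)-a(n)|\qquad\text{and}\qquad
\sum_{n=N}^{2N}|a(n+2)-2a(n+1)+a(n)|
\]
are $O(|G|/N)$, with a constant depending only on $d$.
\end{lemma}

\begin{proof}
For real $t\ge1$, let $a(t)$ be the volume of the set of $y\in\R^d$ at distance
more than $t/2$ from $\Z^d\setminus G$. This agrees with the definition at the
integers.

Assign each $y$ to its nearest point $z\in\Z^d\setminus G$, breaking ties
lexicographically. By the triangle inequality, the cell of $z$ is star-shaped
about $z$. Polar coordinates about the points $z$ give
$a(t)=\int_t^\infty u^{d-1}\omega(u)\,du$, where $\omega(u)$ measures the
directions in which the cells reach distance $u/2$. In particular, $\omega$ is
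nonnegative and nonincreasing.

Now $|G|=a(1)\ge\omega(N)(N^d-1)/d$. So on $[N,3N]$ the integrand has supremum
and total variation $O(|G|/N)$. These bound the two quantities in the
statement.
\end{proof}

\begin{theorem}\label{cass}
Let $\x$ be a recurrent repulsive array with $\rho(n)=O(n^d)$. Then
\[
\rho(n+1)-\rho(n)=O(n^{d-1})\quad\text{and}\quad
\sum_{n=N}^{2N}|\rho(n+2)-2\rho(n+1)+\rho(n)|=O(N^{d-1}).
\]
\end{theorem}

\begin{proof}
Fix $N\ge2$. We first collect all patterns of size at most $3N$ in a bounded
number of cubes. For a position $p$ with all coordinates at least $N$, let
$\mathcal P(p)$ be the set of patterns of size $4N$ at the positions $p-j$,
where $j\in\{0,\ldots,\lfloor N/C\rfloor\}^d$. These patterns are distinct, by
repulsiveness, and each contains the pattern of size $3N$ at $p$.

Choose a maximal family of positions $p_i$ with the sets $\mathcal P(p_i)$
pairwise disjoint. It has at most $\rho(4N)/(N/C)^d=O(1)$ members. Let $\Omega$
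be the union of the cubes $p_i+\{-N,\ldots,4N-1\}^d$. By maximality and
recurrence, every pattern of size at most $3N$ occurs inside $\Omega$.

Let $V$ be the set of differences $q-p$, where $q\prec p$ and the windows
$W_N(p)$ and $W_N(q)$ lie in $\Omega$ and carry the same pattern. The window
$W_N(p)$ contains a cube of the standard grid of mesh $\lfloor N/2\rfloor$.
There are $O(1)$ grid cubes in $\Omega$. By repulsiveness, the pattern on each
of them occurs $O(1)$ times in $\Omega$. Hence $|V|=O(1)$.

For $U\subseteq V$, let $G_U$ be the set of $z\in\Omega$ such that
$z+v\in\Omega$ and $\x[z+v]=\x[z]$ for all $v\in U$. Let $N\le n\le3N$. A window
of size $n$ in $\Omega$ is the first occurrence of its pattern in $\Omega$ if
and only if it lies in no $G_{\{v\}}$. By inclusion and exclusion,
\[
\rho(n)=\sum_{U\subseteq V}(-1)^{|U|}\,\#\{p:W_n(p)\subseteq G_U\}.
\]
Apply Lemma~\ref{kneser} to each of the $O(1)$ terms.
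\end{proof}

\begin{corollary}
The estimates of Theorem~\ref{cass} hold for every aperiodic uniformly
recurrent $k$-automatic array.
\end{corollary}

\begin{proof}
For each $v\ne0$ there are two cells differing by $v$ that carry different
letters. Every large enough window contains such a pair. So only finitely many
$n$ admit equal patterns of size $n$ at two positions differing by $v$.
Lemma~\ref{pump}, applied for each choice of signs of the coordinates of $v$,
shows that $\x$ is repulsive.
\end{proof}

\section{An asymptotic formula}

Periodic fluctuations are familiar from the theory of $k$-regular sequences
\cite{Dumas,HK}. Theorem~\ref{diff} is what makes the fluctuation here
continuous.

\begin{theorem}\label{asym}
Let $\x$ be $k$-automatic, and either aperiodic or recurrent. There are a
continuous positive function $\Phi$ with an integer period, and an
$\epsilon>0$, such that
\[
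\rho(n)=n^r\,\Phi(\log_k n)+O(n^{r-\epsilon}).
\]
A period, the number $\epsilon$, and the implied constant are computable.
\end{theorem}

\begin{proof}
Take the minimal automaton that reads $(n,p)$, most significant digit first
and with leading zeros allowed, and accepts when $p\in E(n)$. Here
$E(0)=\{0\}$. Let $Q$ be the set of states from which an accepting state can be
reached by letters whose $n$-digit is $0$. Let $M$ be the matrix counting such
letters between states of $Q$, and let $f$ be the indicator vector of the
accepting states. Let $a_n$ be the row vector whose entry at $q\in Q$ counts
the $p$ for which $(n,p)$ leads to $q$. Then
\[
\rho(nk^m)=a_nM^mf .
\]

Each $p$ counted by $a_n$ extends to an element of $E(nk^j)$ for some $j<|Q|$.
So $a_n$ has entries $O(n^r)$. Similarly, fixing a word leading to $q$ and a
word leading from $q'$ to acceptance shows that $(M^m)_{qq'}=O(k^{rm})$.

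Thus $M/k^r$ is a nonnegative matrix with bounded powers. Its eigenvalues of
modulus $1$ are semisimple, and by the Perron--Frobenius theorem they are roots
of unity. So for some $s\ge1$ the powers of $(M/k^r)^s$ converge geometrically.
With $K=k^s$ and some $\delta\in(0,1]$, we obtain
\begin{equation}\label{scale}
\rho(nK^{m+1})-K^r\rho(nK^m)=O\bigl(n^rK^{(r-\delta)m}\bigr)
\end{equation}
uniformly in $n\ge1$ and $m\ge0$.

Extend $\rho$ to the reals by linear interpolation. Given $T\ge1$, choose $m$
with $K^{2m}\le T<K^{2m+2}$, and put $n=\lfloor T/K^m\rfloor$. By
Theorem~\ref{diff}, replacing $T$ by $nK^m$ changes $\rho(T)$ and $\rho(KT)$ by
$O(T^{r-1/3})$. Together with (\ref{scale}), this shows that $g(T)=\rho(T)/T^r$
satisfies
\[
g(KT)-g(T)=O(T^{-\epsilon}),\qquad \epsilon=\delta/3 .
\]
Hence $g(K^mT)$ converges uniformly for $T\ge1$. Its limit $\Phi(\log_kT)$ is
continuous and differs from $g(T)$ by $O(T^{-\epsilon})$. The function $\Phi$
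has period $s$, and it is positive by Theorem~\ref{growth}. All the constants
used are computable.
\end{proof}

\begin{corollary}\label{approx}
Given such an array, the supremum, infimum, upper limit, and lower limit of
$\rho(n)/n^r$ over $n\ge1$ can be approximated to any prescribed precision.
\end{corollary}

\begin{proof}
The two limits are $\max\Phi$ and $\min\Phi$. Up to a known error
$O(T^{-\epsilon})$, they are the extrema of $g$ on $[T,KT]$. For the supremum
and infimum, also take the integers $n\le T$ into account.
\end{proof}

\section{Arrays with prescribed complexity}

From now on $d=2$. Call an array {\it primitive\/} if it is the restriction to
$\N^2$ of a fixed point on $\Z^2$ of a substitution that replaces each letter
by a square of one fixed size containing all the letters. We construct such
arrays with control over $\Phi$ near its maximum. We write $t_+=\max(t,0)$.

Fix a power $b\ge10^7$ of $k$. A {\it kit\/} consists of the following data.
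\begin{itemize}
\item[(a)] A finite set $\Gamma$ of {\it tokens}. Each token has
{\it children}, which are tokens placed at distinct offsets in $1000\Z^2$ of
norm at most $b/100$. Every token is its own child at offset $0$, and it is
{\it simple\/} if it has no other child. We require that a child and its offset
together determine the parent.
\item[(b)] A finite set of {\it objects}. An object is an arrangement of two or
more tokens at integer points of $[0,100]^2$, at mutual distances at least
$10$. No token is used twice, in one object or in different objects.
\end{itemize}

Consider arrays on $\Z^2$ whose cells are blank or contain a token. The map
$\mu$ replaces a token at $z$ by its children, placed at $bz$ plus their
offsets. For a token $a$ at the origin, $\mu^m(a)$ is supported in $1000\Z^2$,
within distance $b^m/50$ of the origin. The position of a nonblank cell of
$\mu^m(a)$ determines the $m$ offsets leading to it. So by (a),
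\begin{equation}\label{rev}
\text{the position and content of any one nonblank cell of $\mu^m(a)$
determine $a$.}
\end{equation}

The sets $b^{-m}\supp\mu^m(a)$ increase with $m$. Let $Z_a$ be their union. We
say that a square $y+[0,t]^2$ {\it sees\/} a token $a$ at $z$ if it meets
$z+Z_a$. Let $A_a(t)$ be the area of the set of $y$ for which it sees $a$. For
an object $O$, let $g_O(t)$ be the area of the set of $y$ for which it sees at
least two tokens of $O$. The {\it profile\/} of the kit is
\[
P(t)=\sum_{a\in\Gamma}A_a(t)+\sum_O g_O(t).
\]
Profiles add when we take disjoint unions of kits.

In all our objects the sets $z+Z_a$ form a chain in the coordinatewise order.
The tokens seen by a square are then consecutive. So if $h_i$ indicates that
the $i$th token is seen, the indicator of seeing at least two is
\begin{equation}\label{chain}
\sum_ih_ih_{i+1}-\sum_ih_ih_{i+2}.
\end{equation}
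Two simple tokens differing by $(u,v)\in\N^2$ are both seen on a set of area
$(t-u)_+(t-v)_+$.

\begin{lemma}\label{poly}
Place one token, or two tokens at distance at most $20$, at integer points. For
$t\ge25$, the set of $y$ for which $y+[0,t]^2$ sees all of them has area
$t^2+c_1t+c_0$, where $c_1$ and $c_0$ are computable rational numbers.
\end{lemma}

\begin{proof}
Enclose the sets $z+Z_a$ in a rectangle with sides $w_1,w_2<25$. If the
interval $[y_i,y_i+t]$ meets the $i$th side, it covers the whole side, an
initial part, or a final part. The first case occurs on an interval of length
$t-w_i$. In the other two cases, the part covered is parametrized by an
endpoint, independently of $t$. So the area is a monic quadratic polynomial.

For an integer $t$, the area is $\lim N_m/b^{2m}$. Here $N_m$ counts the
windows of size $tb^m$ that meet the image under $\mu^m$ of each of the tokens.
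An automaton reading base-$b$ digits can check this condition, so $N_m$
satisfies a computable linear recurrence over $\mathbb Q$. Thus
$F(X)=\sum_mN_mb^{-2m}X^m$ is a computable rational function, and the area
$\lim_{X\to1}(1-X)F(X)$ is a computable rational number. Two values of $t$
determine $c_1$ and $c_0$.
\end{proof}

The increments of $g_O$ are at most those of $\sum_{a\in O}A_a$. So $P$ has a
computable Lipschitz constant on $[25,45]$. The next lemma turns a kit into an
array.

\begin{lemma}\label{assemble}
Given a kit with profile $P$, one can construct an aperiodic primitive
$k$-automatic array $\x$, a power $K$ of $k$, and an integer $c$ such that
\[
\sup_{n\ge1}\frac{\rho(n)}{n^2}=\limsup_{n\to\infty}\frac{\rho(n)}{n^2}
=c+\max_{30\le t\le40}\frac{1+P(t)}{t^2}.
\]
Moreover, $\rho(\lfloor tK^m\rfloor)/K^{2m}\to ct^2+1+P(t)$ for $30\le t\le40$.
\end{lemma}

\begin{proof}
{\it The array.} Enlarge the kit by $M\ge1$ objects, each made of five new
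simple tokens in a row, at abscissas $0,10,30,50,60$. We choose $M$ at the end.
By (\ref{chain}), each of these objects has
\[
g(t)=t\bigl(2(t-10)_++2(t-20)_+-2(t-30)_+-(t-40)_+\bigr).
\]
With $J=[30,40]$, it follows that
\begin{equation}\label{plateau}
\frac{g(t)}{t^2}=2\ \text{ on }J,\qquad
\frac{g(t)}{t^2}\le2-\frac{\dist(t,J)}{45}\ \text{ on }[25,45],\qquad
\frac{g(t)}{t^2}\le\frac{17}9\ \text{ elsewhere.}
\end{equation}

List the objects of the enlarged kit, followed by each of its tokens standing
alone, as $O_1,\ldots,O_R$. Choose $K=b^s\ge10^5\,2^R$, and put
$w=(\lfloor K/4\rfloor,0)$. The {\it board\/} $B$ consists of the $O_i$
translated by $w+(1000\cdot2^i,0)$. It lies within distance $K/50$ of $w$.
Define
\[
\sigma(\y)=(B+K\Z^2)\sqcup\mu^s(\y),
\]
where $\sqcup$ superposes arrays with disjoint supports. The two parts are at
distance more than $K/5$. The map $\sigma$ is a substitution by $K\times K$
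squares, centered as nearly as possible on the points of $K\Z^2$, and each
square contains every letter.

Let $B_m$ be the image of the blank array under $\sigma^m$. The arrays $B_m$
increase to a fixed point $\x$ of $\sigma$. For every $m$, the array $B_m$ is
$K^m\Z^2$-periodic, and
\begin{equation}\label{split}
\x=B_m\sqcup\mu^{sm}(\x).
\end{equation}
Any two tokens of $\x$ are at least $10$ apart. They are at least $1000$ apart
unless they lie in the same copy of an object on a board.

For $j\in\{0,\ldots,K-1\}^2$, the pattern of size $2$ at $Kz+j$ is determined
by $j$ and the pattern of size $2$ at $z$. So the restriction of $\x$ to $\N^2$
is $K$-automatic, and hence $k$-automatic. The images $\sigma^m(\x[0])$ exhaust
$\x$, so $\x$ is uniformly recurrent. Therefore the restriction has the same
patterns as $\x$, and we may count on $\Z^2$.

\medskip\noindent
{\it Patterns and views.} We claim that every period $v$ of $\supp B_m$ lies in
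$K^m\Z^2$. This is trivial for $m=0$. For $m\ge1$, the tokens of $B_m$ that
have another token within distance $100$ occupy a set $B'+K\Z^2$, where $B'$ is
nonempty and has diameter at most $K/25$. So $v=Kv'$. Since
$K\Z^2\cap\supp B_m=K\supp B_{m-1}$, the vector $v'$ is a period of
$\supp B_{m-1}$. The claim follows by induction.

Let $n\ge2K^m$. Each residue class modulo $K^m$ has two cells in $W_n(p)$ that
differ by $(K^m,0)$. At most one of them lies in $\supp\mu^{sm}(\x)$, because
tokens of $\x$ are never adjacent. So the class belongs to $\supp B_m$ if and
only if all its cells in the window are nonblank. By the claim, the pattern at
$p$ therefore determines $p\bmod K^m$. In particular, $\x$ is aperiodic.

The {\it view\/} from $p$ is the set of pairs $(a,K^mz-p)$ such that $\x[z]=a$
is a token and the window meets $K^mz+\supp\mu^{sm}(a)$. By (\ref{rev}) and
(\ref{split}), two windows carry the same pattern if and only if they have the
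same residue modulo $K^m$ and the same view. A nonempty view determines the
residue. Hence $\rho(n)$ is the number of nonempty views, plus the number of
residues that admit the empty view.

For $n\ge2$, we now choose $m\ge0$ so that $t=n/K^m$ lies in $[2,2K)$. The
tokens in a view are within distance $t+1$ of one another in $\x$.

\medskip\noindent
{\it The range $25\le t\le45$.} Every residue admits the empty view. Every
possible view of a single token occurs, since each token stands alone on the
board. A view with several tokens lies within one object, and it determines
that object and the position of the window relative to it.

For almost every real $y$, the lattice points of $y+[0,n]^2$ form a window of
size $n$. So counts of positions equal the corresponding areas, and
\begin{equation}\label{main}
\rho(n)/K^{2m}=1+P_m(t)+M\bigl(5t^2+g(t)\bigr).
\end{equation}
Here $P_m$ is defined like $P$, with $K^{-m}\supp\mu^{sm}(a)$ in place of
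$Z_a$. These sets increase to $Z_a$, so $P_m(t)$ increases to $P(t)$.

\medskip\noindent
{\it The other ranges.} We show that for $t\notin[25,45]$,
\begin{equation}\label{other}
\rho(n)/n^2\le5M+\tfrac{17}9M+C,
\end{equation}
where $C$ is computable from $b$ and the original kit, and does not depend on
$M$ or $K$.

First suppose $t\ge K/10$, and use (\ref{split}) with $m+1$ in place of $m$.
The window meets the image of at most one token $a$ of $\x$. The windows
meeting none give at most $K^{2m+2}\le100n^2$ patterns. Otherwise the pattern
is determined by $a$ and the relative position of the window. There are $n^2$
such positions if $a$ is simple, and at most $4n^2$ in any case. This gives
(\ref{other}).

Now suppose $t<K/10$. The tokens of a view lie in a single copy of $B$ or in a
single image $\mu^s(a)$. There are five cases.
\begin{itemize}
\item[(i)] The empty view gives at most $K^{2m}\le n^2$ patterns.
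\item[(ii)] Views of one token number $n^2$ for each of the $5M$ new tokens,
and at most $4n^2$ for each original token.
\item[(iii)] Views of several tokens in one object number at most
$\frac{17}9n^2$ for each new object, by (\ref{plateau}). For the original
objects they number at most $4|\Gamma|n^2$ in all.
\item[(iv)] If a view meets $O_i$ and $O_j$ with $i<j$, then
$t+1\ge1000\cdot2^{j-1}-100$. So $p/K^m$ is within $4t$ of the point
corresponding to $w$ in this copy of $B$. All such views together number at
most $81n^2$.
\item[(v)] Suppose a view has several tokens in $\mu^s(a)$. Let $i$ be least
with $b^i\ge t$, so that $i\le s$. The tokens of $\mu^{s-i}(a)$ are at least
$1000$ apart, so all tokens of the view descend from one of them, say $a'$.
This $a'$ is not simple, and so it is an original token. The view is determined
by $a'$ and the relative position of the window, for which there are at most
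$(n+b^iK^m/25)^2\le b^2n^2$ choices.
\end{itemize}
Adding these bounds gives (\ref{other}).

\medskip\noindent
{\it The choice of $M$.} Take $M\ge9C$, and large enough that
$\rho(1)=5M+|\Gamma|+1\le7M$. Also require that $M/45$ exceed a Lipschitz
constant of $(1+P(t))/t^2$ on $[25,45]$. Then (\ref{plateau}), (\ref{main}),
and (\ref{other}) give
\[
\rho(n)/n^2\le7M+\max_{t\in J}\,(1+P(t))/t^2\qquad\text{for all }n\ge1 .
\]
Put $c=7M$. By (\ref{main}), the limit in the statement holds for the $t\in J$
with a terminating base-$K$ expansion. It extends to all of $J$ because $\rho$
is monotone and $P$ is continuous. So the upper limit attains the bound.
\end{proof}

We next show that the lower-order coefficients of a profile can be adjusted at
will.

\begin{lemma}\label{tune}
Given integers $c_1$ and $c_0$, one can construct a kit whose profile on
$[25,45]$ is $c_2t^2+c_1t+c_0$ for some integer $c_2$.
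\end{lemma}

\begin{proof}
For $\delta\in\{10,11\}$, consider three objects made of simple tokens: two
tokens with step $(\delta,\delta)$, three with step $(\delta,\delta)$, and four
with step $(\delta,0)$. By (\ref{chain}), for $t\ge25$ their functions $g_O$
are
\[
t^2-2\delta t+\delta^2,\qquad t^2-2\delta^2,\qquad t^2+\delta t .
\]
Each token adds a further $t^2$ to the profile. The vectors
$(-2\delta,\delta^2)$, $(0,-2\delta^2)$, and $(\delta,0)$ generate
$\delta\Z\times\delta^2\Z$ as a semigroup. The two values of $\delta$ together
therefore generate $\Z^2$.
\end{proof}

It remains to put an automaton into a profile. A {\it scheme\/} is a finite
directed multigraph with three distinct marked vertices $q_0,q_+,q_-$, in which
each edge $e$ has a {\it height\/} $h(e)\in\{0,\ldots,4\}$. Every vertex has
one distinguished loop, of height $0$, and no other edge leaves $q_+$ or $q_-$.
We let $\nu$ be the number of edges, and we assume $b\ge10^7\nu$.

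All paths start at $q_0$. For a path $\pi=e_1\cdots e_j$, put $|\pi|=j$ and
$\tau(\pi)=\sum_ih(e_i)b^{-i}$. Let $\sgn\pi=\pm1$ if $\pi$ ends at $q_\pm$,
and $\sgn\pi=0$ otherwise. Let $\psi(v)=\min(v_+,1)^2$, and define
\[
S(u)=(1-b^{-2})\sum_\pi\sgn\pi\cdot b^{-2|\pi|}\,
\psi\bigl(b^{|\pi|+1}(u-\tau(\pi))\bigr).
\]
The series converges uniformly.

\begin{lemma}\label{stairs}
Given a scheme, one can construct a kit whose profile on $[25,45]$ is
\[
a_2t^2+a_1t+a_0+\frac{10^6}{b^2-1}\,S\Bigl(\frac{t-36}{1000}\Bigr),
\]
where $a_2$ is an integer, $a_1$ and $a_0$ are rational, and all three are
computable.
\end{lemma}

\begin{proof}
Give each edge a {\it slot\/} $\ell(e)$. The distinguished loops have slot $0$,
and the other edges have distinct multiples of $10$ in $[20,10\nu]$. We use the
rotated coordinates
\[
\langle\xi,\eta\rangle=1000\,(\eta+\xi,\ \eta-\xi).
\]
For each vertex $q$ and each type $\theta\in\{0,+,-\}$, take a token
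$[q,\theta]$ and a simple token $[q,\theta]'$. The children are as follows.
\begin{itemize}
\item The token $[q,\pm]$ has the child $[q',\pm]$ at
$\langle\ell(e),h(e)\rangle$ for each edge $e$ from $q$ to $q'$. It has the
child $[q,\pm]'$ at $\langle9,0\rangle$ and at $\langle11,0\rangle$, and also
at $\langle10,0\rangle$ when $q=q_\pm$.
\item The token $[q,0]$ has the child $[q',0]$ at $\langle\ell(e),0\rangle$ for
each edge $e$ from $q$ to $q'$. It has the child $[q,0]'$ at
$\langle10,0\rangle$.
\end{itemize}
Condition (a) holds, since a nonzero slot determines its edge.

There are two objects. The first has $[q_0,0]$ at $(0,0)$ and $[q_0,+]$ at
$(36,36)$. The second has $[q_0,0]$ at $(0,0)$, a new simple token at
$(18,18)$, and $[q_0,-]$ at $(36,36)$. For the second object we use a disjoint
copy of the tokens of type $0$.

Let $H_\pm(t)$ be the area on which $[q_0,0]$ at $(0,0)$ and $[q_0,\pm]$ at
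$(36,36)$ are both seen. By (\ref{chain}) and Lemma~\ref{poly}, the profile on
$[25,45]$ is $H_+-H_-$ plus a polynomial of the required kind. So we need only
compute $H_+-H_-$.

Write $Z_\theta$ for $Z_{[q_0,\theta]}$, and put $u=(t-36)/1000$. The square
$y+[0,t]^2$ sees both tokens if and only if, coordinatewise, $y\le z$ for some
$z\in Z_0$ and $z'+(36,36)\le y+(t,t)$ for some $z'\in Z_\pm$. Put
\[
L(\xi)=-\inf_{\langle\xi',0\rangle\in Z_0}|\xi-\xi'|,\qquad
U_\pm(\xi)=\inf_{\langle\xi',\eta'\rangle\in Z_\pm}
\bigl(\eta'+|\xi-\xi'|\bigr).
\]
For $y=\langle\xi,\eta\rangle$, the condition says, apart from a null set, that
$U_\pm(\xi)-u\le\eta\le L(\xi)$. Hence
\begin{equation}\label{area}
H_\pm(t)=2\cdot10^6\int_\R\bigl(u-U_\pm(\xi)+L(\xi)\bigr)_+\,d\xi .
\end{equation}

For a path $\pi$, put $\xi(\pi)=\sum_i\ell(e_i)b^{-i}$ and
$\delta_\pi=b^{-|\pi|-1}$. Let $I_\pi=\xi(\pi)+[9,11]\,\delta_\pi$. The set
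$Z_\pm$ consists of the following points, as $\pi$ ranges over all paths:
\begin{itemize}
\item the point $\langle\xi(\pi),\tau(\pi)\rangle$;
\item the two endpoints of $I_\pi$, at height $\tau(\pi)$;
\item the midpoint of $I_\pi$, at height $\tau(\pi)$, when $\sgn\pi=\pm1$.
\end{itemize}
The set $Z_0$ consists of the points $\xi(\pi)$ and the midpoints of all the
$I_\pi$, at height $0$.

Fix $\pi$, and let $\xi'$ be the abscissa of any of these points other than the
endpoints and midpoint of $I_\pi$. Compare the base-$b$ digits of $\xi'$ with
the slots of $\pi$ followed by a digit in $[9,11]$. They first differ at some
place $i\le|\pi|+1$, and there they differ by at least $9$. So
$\dist(\xi',I_\pi)\ge8b^{-i}$. Since slots determine the edges out of a vertex,
the heights agree before place $i$. So if
$\langle\xi',\eta'\rangle\in Z_\pm$, then
$|\eta'-\tau(\pi)|\le5b^{-i}$.

It follows that the intervals $I_\pi$ are disjoint. It also follows that on
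$I_\pi$, the functions $L$ and $U_\pm$ are determined by the endpoints and
midpoint of $I_\pi$ alone. Outside $I_\pi$, its midpoint does not affect
$U_\pm$, because an endpoint of the same height is closer. So $U_+=U_-$ except
on the intervals $I_\pi$ with $\sgn\pi\ne0$.

On such an interval write $\xi=\xi(\pi)+(10+z)\delta_\pi$, with $|z|\le1$. Then
$L=-|z|\delta_\pi$. The difference $U-L$ equals $\tau(\pi)+\delta_\pi$ if the
midpoint is absent, and $\tau(\pi)+\min(2|z|,1)\delta_\pi$ if it is present.
With $v=(u-\tau(\pi))/\delta_\pi$, the midpoint therefore increases the
integral in (\ref{area}) by
\[
\delta_\pi^2\int_0^1\bigl((v-z)_+-(v-1)_+\bigr)\,dz
=\tfrac12\,\delta_\pi^2\,\psi(v).
\]
Summing over $\pi$, with signs, gives $H_+(t)-H_-(t)=10^6S(u)/(b^2-1)$.
\end{proof}

\begin{theorem}\label{realize}
Given a scheme and rational numbers $\beta$ and $\gamma$, put
\[
G(t)=S\Bigl(\frac{t-36}{1000}\Bigr)+\beta t+\gamma .
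\]
One can construct an aperiodic primitive $k$-automatic array, a power $K$ of
$k$, an integer $c$, and a rational $\lambda>0$ such that
\[
\sup_{n\ge1}\frac{\rho(n)}{n^2}=\limsup_{n\to\infty}\frac{\rho(n)}{n^2}
=c+\lambda\max_{30\le t\le40}\frac{G(t)}{t^2}.
\]
Moreover, $\rho(\lfloor tK^m\rfloor)/K^{2m}\to ct^2+\lambda G(t)$ for
$30\le t\le40$.
\end{theorem}

\begin{proof}
Let $\lambda_0=10^6/(b^2-1)$. Choose $N\ge1$ so that
\[
c_1=N(\lambda_0\beta-a_1)\qquad\text{and}\qquad c_0=N(\lambda_0\gamma-a_0)-1
\]
are integers. Take $N$ copies of the kit of Lemma~\ref{stairs}, together with
the kit of Lemma~\ref{tune} for $c_1$ and $c_0$. On $[25,45]$, the resulting
$1+P(t)$ is an integer multiple of $t^2$ plus $N\lambda_0G(t)$. Now apply
Lemma~\ref{assemble}.
\end{proof}

\section{Undecidability and transcendence}

Call a path {\it terminal\/} if it reaches $q_+$ or $q_-$ for the first time
with its last edge. Grouping each terminal path with its extensions by the
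distinguished loop, we get
\begin{equation}\label{steps}
S(u)=\sum_{\pi\text{ terminal}}\sgn\pi\cdot b^{-2|\pi|}\,
\chi\bigl(b^{|\pi|+1}(u-\tau(\pi))\bigr),
\end{equation}
where $\chi(v)=(1-b^{-2})\sum_{i\ge0}b^{-2i}\psi(b^iv)$. The function $\chi$ is
continuous and nondecreasing. It equals $0$ for $v\le0$ and $1$ for $v\ge1$. So
a terminal path contributes a step of size $b^{-2|\pi|}$, which takes place on
the interval $[\tau(\pi),\tau(\pi)+b^{-|\pi|-1}]$.

\begin{theorem}\label{undec}
Fix $k\ge2$. No algorithm can decide, given an aperiodic primitive
$k$-automatic array $\x$ on $\N^2$ and an integer $c$, whether
$\rho_\x(n)\le cn^2$ for all $n\ge1$. The statements
$\limsup\rho_\x(n)/n^2\le c$ and $\limsup\rho_\x(n)/n^2=c$ are likewise
undecidable.
\end{theorem}

\begin{proof}
We start from a classical undecidable problem (see \cite{SaSo}). Given
nondeterministic automata $\mathcal A_1$ and $\mathcal A_2$ over $\{1,2\}$,
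with multiple edges allowed, does some nonempty word have more accepting paths
in $\mathcal A_1$ than in $\mathcal A_2$?

We recall why this is undecidable. Take an instance of the Post correspondence
problem with images in $\{1,2\}^*$. Let $f(w)$ and $g(w)$ be the base-$3$
values of the two images of $w$. Then $1+2fg$ and $f^2+g^2$ are path-counting
functions, and the first exceeds the second exactly when $f(w)=g(w)$. Encoding
the indices of the instance by blocks reduces the input alphabet to two
letters.

We may assume that the two automata share just their initial state $q_0$, which
is not accepting and has no incoming edges. Use the letters as heights. From
each accepting state of $\mathcal A_1$, add an edge of height $3$ to a new
vertex $q_+$ and an edge of height $4$ to a new vertex $q_-$. Do the same for
$\mathcal A_2$, with $q_+$ and $q_-$ exchanged. Adding the distinguished loops
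gives a scheme.

For $w\in\{0,1,2\}^*$, delete the zeros from $w$. Let $D(w)$ be the number of
accepting paths for the resulting word in $\mathcal A_1$, minus the number in
$\mathcal A_2$. Write $\tau(w)$ for the number $0.w$ in base $b$. By
(\ref{steps}),
\[
S(u)=\sum_wD(w)\,b^{-2|w|-2}
\Bigl(\chi\bigl(b^{|w|+2}(u-\tau(w3))\bigr)
-\chi\bigl(b^{|w|+2}(u-\tau(w4))\bigr)\Bigr).
\]
The last factor is nonnegative, and it takes the value $1$ at $u=\tau(w4)$. It
vanishes unless the base-$b$ expansion of $u$ begins with $0.w3$ or $0.w4$. So
these factors have disjoint supports, all contained in $(0,5/b)$.

Hence $S$ takes a positive value if and only if some $D(w)$ is positive.
Otherwise $S\le0=S(0)$. Apply Theorem~\ref{realize} with $\beta=\gamma=0$. The
common value of the supremum and the upper limit exceeds $c$ in the first case
and equals $c$ in the second.
\end{proof}

\begin{theorem}\label{trans}
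For every $k\ge2$ there is an aperiodic primitive $k$-automatic array on $\N^2$
for which $\sup\rho(n)/n^2$ and $\limsup\rho(n)/n^2$ are the same
transcendental number.
\end{theorem}

\begin{proof}
Take the scheme with vertices $q_0,q_+,q_-$, their distinguished loops, a
second loop of height $2$ at $q_0$, and an edge of height $1$ from $q_0$ to
$q_-$. Its terminal paths have height sequences in $\{0,2\}^*1$. The function
$T=-S$ is a sum of upward steps, of total size $1/(b^2-2)$. Put
\[
\kappa=1+\frac1{b^2-2},\qquad\varphi=\sum_{j\ge0}b^{-2^j},\qquad u^*=2\varphi .
\]
Kempner \cite{Kempner} proved that $\varphi$ is transcendental for every
integer $b\ge2$.

Consider the terminal paths whose heights first differ from the digits of $u^*$
at place $i$. Their steps have total size $\kappa b^{-2i}$, and they all take
place at distance at least $b^{-i}/2$ from $u^*$. They lie to the left of $u^*$
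if $i$ is a power of $2$, and to the right otherwise. Therefore
\[
T(u^*)=\kappa\sum_{j\ge0}b^{-2^{j+1}}=\kappa\Bigl(\varphi-\frac1b\Bigr),
\]
and for every $u$,
\[
|T(u)-T(u^*)|\le\kappa\sum_{i:\ b^{-i}\le2|u-u^*|}b^{-2i}
\le5\kappa(u-u^*)^2 .
\]

Now put
\[
t^*=36+1000u^*,\qquad\beta=\frac\kappa{1000},\qquad
\gamma=-\frac\kappa b-18\beta,\qquad\theta=\frac\beta{2t^*}.
\]
Then $\beta$ and $\gamma$ are rational, $36<t^*<37$, and
$\theta\,(t^*)^2+\gamma=T(u^*)$. For $t=36+1000u$, the function $G$ of
Theorem~\ref{realize} satisfies
\[
\theta t^2-G(t)=\theta(t-t^*)^2+T(u)-T(u^*)
\ge(10^6\theta-5\kappa)(u-u^*)^2\ge0,
\]
because $10^6\theta>13\kappa$. Equality holds at $t=t^*$. So
$\max G(t)/t^2=\theta$, and the supremum and the upper limit both equal
\[
c+\frac{\lambda\beta}{72+4000\varphi}.
\]
This number is transcendental.
\end{proof}

\begin{remark}
Nilsson's formula for the paperfolding array \cite{Nilsson1} is a single
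quadratic polynomial in $n$ on each range $2^m<n\le2^{m+1}$. For the array of
Theorem~\ref{trans}, the limit of $\rho(\lfloor tK^m\rfloor)/K^{2m}$ agrees
with infinitely many different quadratic polynomials on subintervals of
$[36,37]$, since $T$ is constant between its steps. So a formula with a bounded
number of quadratic pieces on each scale does not exist for primitive
substitutions in general.
\end{remark}

\begin{remark}
Two questions remain open. We do not know whether the logarithm in
Theorem~\ref{diff} can always be removed. Also, our construction controls the
maximum of $\Phi$ only, so we have not proved analogues of
Theorems~\ref{undec} and~\ref{trans} for the infimum and the lower limit.
\end{remark}

\end{document}
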